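# A short proof of the dynamical formation of correlations in a Bose–Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erdős, Michelangeli and Schlein proved that a product state of $N$ bosons in the Gross–Pitaevskii regime develops the short-scale structure of the zero-energy scattering solution. We give a short, self-contained proof based on Duhamel's formula, Hardy's inequality and a one-dimensional Fresnel integral. The proof also removes the logarithmic losses, improves the dependence on the size of the observation window, and needs only an $H^2$ orbital.

## 1. Introduction

### Setting

Let $V\in C_c^\infty(\mathbb R^3)$ be radial, nonnegative and not identically zero. Put $V_N(x)=N^2V(Nx)$ and
$$
H_N=-\sum_{j=1}^N\Delta_j+\sum_{i<j}V_N(x_i-x_j),\qquad \Psi_t=e^{-itH_N}\varphi^{\otimes N},\qquad \|\varphi\|=1 .
$$
Norms without a subscript are $L^2$ norms. Let $h=-2\Delta+V$, and let $f=1-\omega$ be the solution of $hf=0$ that tends to $1$ at infinity.

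Fix a smooth $\chi\ge0$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Correlations in a window of size $\ell$ are measured by
$$
\mathcal F_N(t)=\int_{\mathbb R^{3N}}\chi\Big(\frac{|x_1-x_2|}{\ell}\Big)\,
\Big|\frac{\Psi_t}{f(N(x_1-x_2))}-\Psi_0\Big|^2 .
$$
Throughout,
$$
L=N\ell,\qquad T=N^2t .
$$
As in [1], $a_N\ll b_N$ means $(\log N)^ka_N\le Cb_N$ with $k$ sufficiently large.

### The known result

Erdős, Michelangeli and Schlein [1, Theorem 1.1] assume that $\langle x\rangle^\alpha\nabla^m\varphi\in L^\infty$ for $0\le m\le4$ and some $\alpha>3$. For $N^{-1}\le\ell\ll N^{-1/2}$ and $0<t\ll N^{-1}$, their theorem states that
$$
\mathcal F_N(t)\le C\mathcal F_N(0)\Big((\log N)^{4/5}\frac{T^2}{N^{1/5}L}+(\log T)^6\,\frac{L^4}{T}\Big). \tag{1}
$$
Consequently $\mathcal F_N(t)\ll\mathcal F_N(0)$ for $L^4\ll T\ll N^{1/10}L^{1/2}$.

The conditions $V\not\equiv0$ and $\chi\ge0$ are tacit in [1]. Near $T=1$, the factor $\log T$ must be read as $1+|\log T|$: Section 5 shows that the literal inequality fails at $T=1$.

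The proof in [1], surveyed in [2, §4], is the only one I know of. Later work such as [3, 4] treats initial data that already carry the correlations.

### The result proved here

**Theorem 1.** *Let $\varphi\in H^2(\mathbb R^3)$ with $\|\varphi\|=1$. There is $C=C(V,\varphi,\chi)$ such that, for all $N\ge3$, $N^{-1}\le\ell\le N^{-2/5}$ and $t>0$,*
$$
\mathcal F_N(t)\le C\mathcal F_N(0)\Big(\frac{T^2}{N^{1/5}L}+\frac{L^2}{T}+\frac{L^2T}{N}\Big). \tag{2}
$$
*In particular,*
$$
\mathcal F_N(t)\le C\mathcal F_N(0)\Big(\frac{T^2}{N^{1/5}L}+\frac{L^4}{T}\Big), \tag{3}
$$
*and $\mathcal F_N(t)\ll\mathcal F_N(0)$ for $L^2\ll T\ll N^{1/10}L^{1/2}$.*

Inequality (3) is (1) without the logarithms and under weaker hypotheses. Thus Theorem 1 contains the theorem of [1].

### What is new in the proof

In [1], $\Psi_t$ is compared with a state in which particles 1 and 2 follow the exact two-body evolution of $\varphi\otimes\varphi$. That evolution is not radial in the relative variable. Its analysis in [1] uses:

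- Yajima's $W^{k,p}$ bounds for wave operators [5];
- a new dispersive estimate for slowly decaying data;
- Riesz transform and Calderón–Zygmund estimates, with constants tracked near an endpoint;
- an $L^\infty$ bound for the two-body wave function;
- a local gradient estimate, followed by a Poincaré inequality.

We need none of these. Instead of evolving $\varphi\otimes\varphi$, we **evolve the cutoff**. Let $\theta$ be a radial cutoff in $x_1-x_2$. We compare $\theta\Psi_t$ with
$$
g_t(x_1-x_2)\,\varphi(x_1)\varphi(x_2)\,\Phi_t(x_3,\dots,x_N),\qquad g_t=e^{-it(-2\Delta+V_N)}\theta ,
$$
where $\Phi_t$ is the evolution of the other particles alone. The bounded factor $\varphi(x_1)\varphi(x_2)$ stays explicit, so the comparison needs only the conserved mass and energy of $g_t$ (Section 2).

Up to a small error, $g_t(x)$ equals $1-w_T(Nx)$ in the window, where
$$
w_T=i\int_0^Te^{-i\tau h}V\,d\tau\in L^2(\mathbb R^3). \tag{4}
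$$
The function $w_T$ is radial and does not depend on $N$, $\ell$ or $\varphi$. Its convergence to $\omega$ reduces to an ordinary differential equation (Section 3).

The decoupled evolution $\Phi_t$, an auxiliary cutoff at a scale near $N^{-2/5}$, and the picture of a constant relaxing to $f$ all come from [1]. The comparison state is a time-dependent form of Jastrow's pair ansatz [6].

Below, $c$ and $C$ are positive constants depending only on $V,\varphi,\chi$. We fix $R\ge2$ with $\operatorname{supp}V\subset\{|x|<R\}$.

## 2. The many-body estimate

Split the Hamiltonian as
$$
H_N=-\Delta_1-\Delta_2+V_N(x_1-x_2)+H'+W(x_1)+W(x_2),\qquad W(y)=\sum_{j\ge3}V_N(y-x_j),
$$
where $H'\ge0$ is the Hamiltonian of particles $3,\dots,N$. Put
$$
\Phi_t=e^{-itH'}\varphi^{\otimes(N-2)},\qquad \Xi_t=\varphi\otimes\varphi\otimes\Phi_t .
$$
When a function on $\mathbb R^3$ multiplies an $N$-body function and no argument is shown, it is evaluated at $x=x_1-x_2$. We write $\|\cdot\|_{\rm win}$ for the $L^2$ norm over $\{|x_1-x_2|\le2\ell\}\subset\mathbb R^{3N}$.

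**Proposition 2.** *Under the hypotheses of Theorem 1,*
$$
\big\|\Psi_t-(1-w_T(Nx))\,\Xi_t\big\|_{\rm win}\le CN^{2/5}t .
$$

*Proof.* We start with two basic bounds. Since $H^2(\mathbb R^3)\subset L^\infty$, for $g,u\in L^2(\mathbb R^3)$ we have
$$
\|g(x_1-x_2)u(x_1)\varphi(x_2)\|\le\|\varphi\|_\infty\|g\|\,\|u\|, \tag{5}
$$
and likewise with $x_1,x_2$ exchanged.

Since $\|V_N\|_1=\|V\|_1/N$, the energy of $\varphi^{\otimes n}$ for $n\le N$ is at most
$$
n\|\nabla\varphi\|^2+n^2\|V_N\|_1\|\varphi\|_\infty^2\le Cn. \tag{6}
$$
Energy conservation, $V\ge0$, permutation symmetry and Hardy's inequality now give
$$
\big\||x_i-x_j|^{-1}\Psi_t\big\|\le2\|\nabla_i\Psi_t\|\le C\qquad(i\ne j). \tag{7}
$$
The same bounds hold for $\Phi_t$.

Let $\rho=N^{-2/5}$ and $\theta(x)=\vartheta(x/\rho)$, where $\vartheta\in C_c^\infty(\mathbb R^3;[0,1])$ is a fixed radial function equal to $1$ on $\{|x|\le R\}$. Since $\rho\ge\ell\ge1/N$, we have $\theta=1$ in the window and on $\operatorname{supp}V_N$.

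Put $h_N=-2\Delta+V_N$ and $g_t=e^{-ith_N}\theta$. Conservation of mass and energy gives
$$
\|g_t\|=C\rho^{3/2},\qquad 2\|\nabla g_t\|^2\le2\|\nabla\theta\|^2+\|V_N\|_1\le C. \tag{8}
$$
The functions $\theta\Psi_t$ and $g_t\Xi_t$ agree at $t=0$. We show that both nearly solve the Schrödinger equation.

**Step 1: the function $\theta\Psi_t$.** We have
$$
(H_N-i\partial_t)(\theta\Psi_t)=-2(\Delta\theta)\Psi_t-2\nabla\theta\cdot(\nabla_1-\nabla_2)\Psi_t .
$$
Here $|\nabla\theta|\le C/\rho$ and $|\Delta\theta|\le C/(\rho|x|)$. By (7), the right side has norm at most $C/\rho$.

**Step 2: the function $g_t\Xi_t$.** The equations for $g_t$ and $\Phi_t$ give
$$
(H_N-i\partial_t)(g_t\Xi_t)=\big(W(x_1)+W(x_2)\big)g_t\Xi_t-2\nabla g_t\cdot(\nabla_1-\nabla_2)\Xi_t-g_t(\Delta_1+\Delta_2)\Xi_t .
$$
The last two terms have norm at most $C$, by (5), (8) and $\varphi\in H^2$.

For the term with $W(x_1)$, bound both factors $\varphi$ by $\|\varphi\|_\infty$. Integrating over $x_2$ and then over $x_1$ gives
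$$
\|W(x_1)g_t\Xi_t\|^2\le\|\varphi\|_\infty^4\|g_t\|^2\sum_{i,j\ge3}\big\langle\Phi_t,(V_N*V_N)(x_i-x_j)\Phi_t\big\rangle .
$$
Since $V*V$ is bounded and compactly supported,
$$
(V_N*V_N)(y)=N(V*V)(Ny)\le C\min\Big(N,\frac1{N|y|^2}\Big).
$$
Each term with $i=j$ is therefore at most $CN$. Each term with $i\ne j$ is at most $C/N$, by (7) for $\Phi_t$. The sum is at most $CN^2$, so $\|W(x_1)g_t\Xi_t\|\le CN\rho^{3/2}$. The same bound holds for $W(x_2)$.

**Step 3: Duhamel's formula.** All the Hamiltonians have domain $H^2$. Thus $\Psi_t$, $\Phi_t$ and $g_t$ are continuous in $H^2$ and continuously differentiable in $L^2$. By (5) and the product rule for the Laplacian, so is $D_t=\theta\Psi_t-g_t\Xi_t$.

We have $D_0=0$ and $\partial_t(e^{itH_N}D_t)=ie^{itH_N}(H_N-i\partial_t)D_t$. Hence
$$
\|\theta\Psi_t-g_t\Xi_t\|\le Ct\big(\rho^{-1}+N\rho^{3/2}+1\big)\le CN^{2/5}t. \tag{9}
$$

Finally, $h_N\theta=V_N-2\Delta\theta$. By scaling and (4),
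$$
g_t=\theta-i\int_0^te^{-i\tau h_N}h_N\theta\,d\tau=\theta-w_T(N\,\cdot)+2i\int_0^te^{-i\tau h_N}\Delta\theta\,d\tau .
$$
The last term has norm at most $Ct\rho^{-1/2}\le CN^{2/5}t$. Insert this formula in (9), use (5), and restrict to the window, where $\theta=1$. ∎

## 3. Relaxation to the scattering solution

We write radial functions as functions of $r=|x|$, and primes denote $\partial_r$. Put $q=V/2$. The substitution $\psi\mapsto r\psi$ turns $h$, acting on radial functions, into $2A$. Here
$$
A=-\partial_r^2+q\ge0
$$
acts on $L^2(0,\infty)$ with a Dirichlet condition at $0$. Let $s(k,r)$ solve
$$
-s''+qs=k^2s,\qquad s(k,0)=0,\quad s'(k,0)=1. \tag{10}
$$

Since $q\ge0$, the function $s_0=s(0,\cdot)$ is convex, with $s_0'\ge1$ and $s_0(r)\ge r$. It is affine for $r\ge R$. Hence $f(r)=s_0(r)/(r\,s_0'(R))$ is nondecreasing and equals $1-a/r$ for $r\ge R$, where
$$
a\,s_0'(R)=Rs_0'(R)-s_0(R)=\int_0^Rrqs_0\,dr>0 .
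$$
In particular,
$$
c\le f\le1,\qquad \omega(r)\ge\frac{c}{1+r}. \tag{11}
$$

**Lemma 3.** *For all $T>0$, $\ \|\omega-w_T\|_\infty\le CT^{-1/2}$.*

This is the rate obtained by integrating the classical $\tau^{-3/2}$ dispersive decay [7], and I claim no novelty for it. For our one radial function no general theorem is needed. We prove the lemma directly by the standard half-line method; compare [8], and [4] for a related computation of the spectral measure.

*Proof.* **Step 1: bounds on $s$.** For $k\ge0$ put $z(k,r)=e^{-ikr}(s'+iks)$. Then
$$
s'=\operatorname{Re}(e^{ikr}z),\qquad ks=\operatorname{Im}(e^{ikr}z),\qquad z'=e^{-ikr}qs,\qquad z(k,0)=1. \tag{12}
$$
We claim that
$$
c\le|z|\le C,\qquad|\partial_kz|\le C\qquad(k,r\ge0). \tag{13}
$$
Since $z$ is independent of $r$ for $r\ge R$, we may assume $r\le R$.

The function $z$ is smooth and has no zeros. Indeed, $s$ and $s'$ cannot vanish together, and $z(0,r)=s_0'(r)\ge1$. Compactness therefore gives (13) for $k\le1$.

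For $k\ge1$, write $z'=\frac{q}{2ik}(z-e^{-2ikr}\bar z)$. This gives
$$
|z'|\le q|z|,\qquad |\partial_kz'|\le q|\partial_kz|+(1+R)q|z| ,
$$
and (13) follows from Gronwall's inequality.

By (12) and (13), $|s'|\le C$ and $|s|\le C\min(r,1/k)$. Also, $|\partial_ks|\le C/k$ for $k\ge1$ and $r\le R$.

Define
$$
v(r)=rq(r),\qquad m(k)=\frac{2}{\pi|z(k,R)|^2}\int_0^Rs(k,r)v(r)\,dr .
$$
The function $v$ is smooth and vanishes at $0$ and near $R$. Two integrations by parts give $\int sv=k^{-2}\int s\,Av$ for $k>0$. The bounds just proved therefore imply
$$
|m(k)|+|\partial_km(k)|\le C(1+k)^{-3}. \tag{14}
$$

**Step 2: the spectral formula.** For every bounded continuous $G$,
$$
(G(A)v)(r)=\int_0^\infty G(k^2)\,k^2s(k,r)\,m(k)\,dk. \tag{15}
$$
This is the usual eigenfunction expansion. We include its derivation.

Let $J(k,r)$ solve the differential equation in (10), with $J=e^{ikr}$ for $r\ge R$. For $\operatorname{Im}k>0$, the kernel of $(A-k^2)^{-1}$ is
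$$
\frac{s(k,\min(r,y))\,J(k,\max(r,y))}{J(k,0)} .
$$
For real $k>0$, evaluating the constant Wronskian $s'J-sJ'$ at $0$ and at $R$ gives $J(k,0)=\overline{z(k,R)}\ne0$. So the kernel extends continuously to such $k$.

For these $k$, the function $\operatorname{Im}(J(k,r)/J(k,0))$ solves the same equation and vanishes at $r=0$. Its derivative there is $k/|z(k,R)|^2$, because $\operatorname{Im}(J'\bar J)\equiv k$. Hence the imaginary part of the kernel is
$$
\frac{k\,s(k,r)s(k,y)}{|z(k,R)|^2}.
$$
By Stone's formula [9], the spectral measure on $(0,\infty)$ is $\pi^{-1}\operatorname{Im}(A-\lambda-i0)^{-1}\,d\lambda$ when tested on compactly supported functions. There is no other contribution, since $A\ge0$ and $s_0\notin L^2$. Substituting $\lambda=k^2$ proves (15). The integral converges absolutely by (14) and $|s|\le C/k$.

**Step 3: a formula for $\omega-w_T$.** By (4), $rw_T=G(A)v$ with $G(\lambda)=(1-e^{-2iT\lambda})/\lambda$. Thus
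$$
rw_T(r)=u(r)-\int_0^\infty e^{-2iTk^2}s(k,r)m(k)\,dk,\qquad u(r)=\int_0^\infty s(k,r)m(k)\,dk .
$$
We check that $u=r\omega$. Since $|s''|\le C(1+k)$, we may differentiate $u$ twice under the integral. Then (15) with $G=1$ gives $-u''+qu=v$. The function $r\omega=r-rf$ solves the same equation, and both vanish at $0$. So $u-r\omega$ is a multiple of $s_0$.

As $r\to\infty$, we have $u(r)/r\to0$ by dominated convergence, and $\omega(r)\to0$. Since $s_0(r)\ge r$, the multiple is zero.

Writing $s(k,r)=\int_0^rs'(k,y)\,dy$ and using (12), we obtain
$$
\omega(r)-w_T(r)=\frac1r\int_0^r\!\int_0^\infty e^{-2iTk^2}\operatorname{Re}\big(e^{iky}z(k,y)\big)\,m(k)\,dk\,dy. \tag{16}
$$

**Step 4: the Fresnel integral.** The integrals $\int_\alpha^\beta e^{-i\xi^2}d\xi$ are bounded uniformly in $\alpha,\beta\in\mathbb R$. Completing the square therefore gives
$$
\Big|\int_0^Ke^{-2iTk^2\pm iky}\,dk\Big|\le CT^{-1/2}\qquad(K,y\ge0).
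$$
The inner integral in (16) is the mean of two integrals $\int_0^\infty e^{-2iTk^2\pm iky}b_\pm(k)\,dk$, with $b_+=zm$ and $b_-=\bar zm$. By (13) and (14), $|b_\pm|+|\partial_kb_\pm|\le C(1+k)^{-3}$ uniformly in $y$. One integration by parts bounds each integral by
$$
CT^{-1/2}\int_0^\infty|\partial_kb_\pm|\,dk\le CT^{-1/2}.
$$
Averaging over $y\in[0,r]$ proves the lemma. ∎

## 4. Proof of Theorem 1

Since $f=1-\omega$ and $\Xi_0=\Psi_0$,
$$
\Psi_t-f(Nx)\Psi_0=\big[\Psi_t-(1-w_T(Nx))\Xi_t\big]+(\omega-w_T)(Nx)\,\Xi_t+f(Nx)(\Xi_t-\Xi_0). \tag{17}
$$
We bound the square of $\|\cdot\|_{\rm win}$ for each of the three terms.

- The first is at most $CN^{4/5}t^2$, by Proposition 2.
- The second is at most $C\ell^3/T$, by Lemma 3 and (5).
- The third is at most $C\ell^3\|\Phi_t-\Phi_0\|^2$, by (5) and (11).

For $\lambda\ge0$ we have $|e^{-it\lambda}-1|^2\le2t\lambda$. The spectral theorem and (6) give
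$$
\|\Phi_t-\Phi_0\|^2\le2t\langle\Phi_0,H'\Phi_0\rangle\le CNt .
$$
Since $f\ge c$, we conclude that
$$
\mathcal F_N(t)\le C\Big(N^{4/5}t^2+\frac{\ell^3}{T}+\ell^3Nt\Big)
=\frac{CL}{N^3}\Big(\frac{T^2}{N^{1/5}L}+\frac{L^2}{T}+\frac{L^2T}{N}\Big). \tag{18}
$$

It remains to bound $\mathcal F_N(0)$ from below. The function $P(x)=\int|\varphi(y+x)\varphi(y)|^2dy$ is continuous, and $P(0)=\|\varphi\|_4^4>0$. Choose $\delta\in(0,1]$ such that $P\ge c$ on $\{|x|\le\delta\}$. By (11), $\ell\le1$ and $L\ge1$,
$$
\mathcal F_N(0)=\int\chi\Big(\frac{|x|}{\ell}\Big)\frac{\omega(Nx)^2}{f(Nx)^2}P(x)\,dx
\ge\frac c{N^3}\int_{|X|\le\delta L}\frac{dX}{(1+|X|)^2}\ge\frac{cL}{N^3}.
$$
Together with (18), this proves (2).

For (3), use $1\le L\le N^{3/5}$. Then $L^2/T\le L^4/T$, and
$$
\frac{L^2T}{N}\le\frac{L^{2/3}T}{N^{2/15}}=\Big(\frac{T^2}{N^{1/5}L}\Big)^{2/3}\Big(\frac{L^4}{T}\Big)^{1/3}\le\frac{T^2}{N^{1/5}L}+\frac{L^4}{T}.
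$$

Finally, if $T\ge L^2$, the third term in (2) is at most $T^2/N$, and hence at most the first term. The first two terms are $\ll1$ when $L^2\ll T\ll N^{1/10}L^{1/2}$. This proves the last assertion. ∎

## 5. The logarithm at $T=1$

This section is not needed for Theorem 1. It justifies our reading of (1).

Fix $L\ge1$ and $T\ge0$, and let $N\to\infty$. The first and third terms in (17) have window norms $O(N^{-8/5})$ and $O(N^{-2})$. Both are $o(N^{-3/2})$, so rescaling the second term gives
$$
\lim_{N\to\infty}N^3\mathcal F_N(T/N^2)=\|\varphi\|_4^4\int\chi\Big(\frac{|X|}L\Big)\frac{|\omega(X)-w_T(X)|^2}{f(X)^2}\,dX .
$$
We have $w_1\in L^2$, whereas $\omega\notin L^2$ by (11). For $T=1$ and a sufficiently large fixed $L$, the ratio $\mathcal F_N(N^{-2})/\mathcal F_N(0)$ therefore has a positive limit. The literal form of (1) would force this limit to be zero.

So the factor $(\log T)^6$ in (1) must be kept away from zero near $T=1$. With that reading, (3) implies (1) for all times. Outside any fixed neighbourhood of $T=1$, (3) implies (1) exactly as printed.
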